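# The Gysin triangle by rescaling normal coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Tabuada and Van den Bergh that every $\mathbb A^1$-homotopy invariant localizing invariant of dg categories has Gysin triangles. Locally, multiplying the normal coordinates by $t$ deforms complexes supported on a smooth subscheme into complexes on that subscheme. Noetherian induction on the support then gives the theorem.

## 1. Introduction

Let $k$ be any field. As in [TV], schemes and algebraic spaces are quasi-compact and quasi-separated. Smooth ones are therefore noetherian and regular.

Let $E\colon \mathrm{dgcat}(k)\to\mathcal T$ be a functor to a triangulated category satisfying the following conditions.

* **(C1)** $E$ inverts Morita equivalences and sends short exact sequences of dg categories to distinguished triangles, functorially for strict morphisms of short exact sequences.
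* **(C2)** $E$ inverts $\mathcal A\to\mathcal A[t]=\mathcal A\otimes k[t]$ for every dg category $\mathcal A$.

We assume no enhancement of $\mathcal T$ and no compatibility with filtered colimits. Write $\operatorname{Perf}_W(X)$ for the dg category of perfect complexes on $X$ supported on a closed subset $W$. Put $E_W(X)=E(\operatorname{Perf}_W(X))$ and $E(X)=E_X(X)$.

**Theorem** (Tabuada–Van den Bergh [TV, Theorem 1.8]). *Let $X$ be a smooth $k$-scheme, $i\colon Z\hookrightarrow X$ a smooth closed subscheme, and $j\colon U\hookrightarrow X$ its open complement. Then $E(i_*)\colon E(Z)\to E_Z(X)$ is invertible, and there is a distinguished triangle*

$$E(Z)\xrightarrow{E(i_*)}E(X)\xrightarrow{E(j^*)}E(U)\xrightarrow{\ \partial\ }\Sigma E(Z).$$

*The same holds for algebraic spaces, and after tensoring all the dg categories with a fixed dg category.*

### Previous proofs

The simplest proof in this generality that I know in the literature is the original one. In the affine case it has five steps:

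1. Show that $\mathcal O_Z$ is a compact generator, and replace $\operatorname{Perf}_Z(X)$ by the dg algebra $\mathbf R\mathrm{End}_X(\mathcal O_Z)$.
2. Identify the formal neighbourhood of $Z$ with that of the zero section of the normal bundle.
3. Apply flat excision twice to pass to the normal bundle.
4. Prove by Koszul duality that the dg algebra is formal.
5. Contract its cohomology onto degree zero using the grading.

To globalize, [TV] proves a Mayer–Vietoris theorem with supports and applies the induction principle of [BV].

For invariants with values in a stable $\infty$-category, one can instead use homotopy purity [MV, §3, Theorem 2.23] and the projective bundle formula. One must then identify the resulting Gysin map with $i_*$; see [T, §4] for such a comparison. Even the local part of this route requires a common étale neighbourhood of $Z$ in $X$ and in $Z\times\mathbb A^c$, two excisions, and a computation for $Z\times\mathbb A^c$.

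Stronger dévissage theorems are known for particular invariants, namely $K$-theory [Q], homotopy $K$-theory [Ef], and periodic cyclic homology [BW, Kh]. They do not cover a general $E$.

### What is new

The contribution is the proof. We replace the five affine steps by one explicit homotopy on modules, obtained from the lifting property of an étale map. This homotopy preserves supports, so noetherian induction replaces Mayer–Vietoris. For schemes, the argument needs no derived endomorphism algebra, formality, Koszul duality, tubular neighbourhood theorem, excision step or projective bundle formula.

The underlying devices are classical. Rescaling by $t$ is the standard homotopy for graded rings and nilpotent endomorphisms (compare [W]), and [TV] applies it to the Ext algebra in step 5. Here we apply it directly to modules, which makes steps 1–4 unnecessary. Constructing homotopies by infinitesimal lifting goes back at least to Monsky and Washnitzer [MW]. The étale coordinates are those used in [MV].

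## 2. Conventions and standard inputs

For smooth $X$, we model $\operatorname{Perf}_W(X)$ as follows. Take bounded complexes of $\mathcal O_X$-modules whose cohomology is coherent and supported on $W$, and form the Drinfeld quotient [D] by the acyclic complexes. For $X=\operatorname{Spec}R$ we may use $R$-modules instead. As usual, a sufficiently large cardinality bound makes these categories essentially small.

A dg functor on complexes that preserves acyclicity descends to these quotients. Two such functors related by a natural quasi-isomorphism agree in the Morita homotopy category [Ke, §4], so they have the same image under $E$. In this model, push-forward along a closed immersion commutes strictly with restriction to open subschemes.

Besides elementary facts about completion and the lifting property of étale maps, we use two standard results.

**Coordinates** [SGA1, Exposé II, Théorème 4.10]. Let $Z\subset X$ be a closed immersion of smooth $k$-schemes. Every point of $Z$ has an affine open neighbourhood $V=\operatorname{Spec}R$ in $X$ with an étale map

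$$k[x,y]=k[x_1,\dots,x_c,y_1,\dots,y_d]\longrightarrow R$$

such that $Z\cap V$ is defined by the ideal $(x_1,\dots,x_c)R$. We call such a $V$ a *chart*.

**Localization** [TT, 5.2.2–5.2.4], [Ke, Theorem 4.11]. If $X$ is a noetherian $k$-scheme, $V\subset X$ is open and $W\subset X$ is closed, then

$$\operatorname{Perf}_{W\setminus V}(X)\longrightarrow \operatorname{Perf}_W(X)\longrightarrow \operatorname{Perf}_{W\cap V}(V) \tag{L}$$

is a short exact sequence of dg categories.

## 3. The homotopy in a chart

The example to keep in mind is $Z=\{0\}\subset\mathbb A^1$. A coherent sheaf supported at $0$ is a finite-dimensional vector space $M$ with a nilpotent operator $x$. The family $(M[t],tx)$ joins it to $(M,0)$, which is a sheaf on $Z$. Étaleness lets us do the same in any chart.

**Lemma.** *Let $k[x,y]\to R$ be étale, let $I=(x_1,\dots,x_c)R$, and let $S=R/I$. For every closed subset $W\subset\operatorname{Spec}S$, the functor $E$ inverts*

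$$i_*\colon \operatorname{Perf}_W(S)\longrightarrow\mathcal C:=\operatorname{Perf}_W(R).$$

**Proof.** *Step 1: rescale the coordinates.* Let

$$\widehat R=\varprojlim_n R/I^n,\qquad B=\varprojlim_n\,(R/I^n)[t]$$

be the $I$-adic completions of $R$ and $R[t]$. Both are flat over $R$, and $\widehat R/I\widehat R=S$ and $B/IB=S[t]$ [AM, Chapter 10]. For $a\in\{0,1\}$, evaluation at $t=a$ gives an exact sequence

$$0\longrightarrow B\xrightarrow{\,t-a\,}B\xrightarrow{\ \varepsilon_a\ }\widehat R\longrightarrow0. \tag{1}$$

Make $(R/I^n)[t]$ a $k[x,y]$-algebra by $x_m\mapsto tx_m$ and $y_l\mapsto y_l$. Since the $x_m$ vanish in $S$, the canonical map $R\to S[t]$ is a $k[x,y]$-algebra map for this structure. As $R$ is étale over $k[x,y]$, this map lifts uniquely through the nilpotent extension $(R/I^n)[t]\to S[t]$. By uniqueness the lifts are compatible. They give a $k$-algebra map

$$h\colon R\to B,\qquad h(x_m)=tx_m,\quad h(y_l)=y_l,\quad h(f)\equiv f \pmod{IB}\ \text{ for all } f\in R.$$

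Put $h_a=\varepsilon_a h\colon R\to\widehat R$.

* The map $h_1$ is the canonical map, by uniqueness of lifts: the two agree on $k[x,y]$ and modulo $I$.
* The map $h_0$ kills the $x_m$, so it factors through a map $s\colon S\to\widehat R$. Modulo $I$, the map $s$ is the identity.

Extend $h$ to $R[t]\to B$ by $h(t)=t$.

*Step 2: rescale the modules.* For a complex $M$ of $R$-modules, define

$$H(M)=B\otimes_RM,\qquad r(M)=\widehat R\otimes_RM.$$

The tensor products are formed using the *canonical* maps from $R$. We then let $R[t]$ act on $H(M)$ through $h$, and $S$ act on $r(M)$ through $s$. By flatness, both functors are exact. Since $h$ and $s$ are the identity modulo $I$, for every $S$-module $N$ we have natural isomorphisms

$$H(N)\cong N[t],\qquad r(N)\cong N, \tag{2}$$

with the usual module structures on the right.

Let $\mathcal C'\subset\operatorname{Perf}(R[t])$ be the full dg subcategory generated by the complexes $M[t]$, for $M\in\mathcal C$, under shifts, cones and quasi-isomorphisms.

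The finitely generated $S$-modules supported on $W$ generate $\mathcal C$ under the same operations. Indeed, an object of $\mathcal C$ has finitely many nonzero cohomology modules, and the $I$-adic filtration of each is finite. Checking on these generators, using (2), we find that $H$ and $r$ define dg functors

$$H\colon\mathcal C\to\mathcal C',\qquad r\colon\mathcal C\to\operatorname{Perf}_W(S),$$

and that the canonical map

$$M\longrightarrow\widehat R\otimes_RM\quad\text{is a quasi-isomorphism for all }M\in\mathcal C. \tag{3}$$

Moreover, (2) gives $r\,i_*\cong\mathrm{id}$. It remains to prove that $E(i_*r)=\mathrm{id}$.

*Step 3: evaluate at $0$ and $1$.* First, $E$ inverts the functor $p\colon\mathcal C\to\mathcal C'$ given by $M\mapsto M[t]$. To see this, let $\mathcal P$ be the dg category of bounded complexes of finitely generated projective $R$-modules with cohomology supported on $W$. The functor $\mathcal P\to\mathcal C$ is a quasi-equivalence. For $M,M'\in\mathcal P$ we have

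$$\operatorname{Hom}_R(M,M')[t]=\operatorname{Hom}_{R[t]}(M[t],M'[t]),$$

and the right side computes derived Hom. Thus $\mathcal P[t]\to\mathcal C'$ is fully faithful on cohomology and its image generates, so it is a Morita equivalence. By (C2) for $\mathcal P$, the map $E(p)$ is invertible.

For $a\in\{0,1\}$ and $L\in\mathcal C'$, let $e_a(L)$ be the cone of $t-a\colon L\to L$, viewed as a complex of $R$-modules. There is a natural quasi-isomorphism $e_a(M[t])\to M$. Hence $e_a$ maps $\mathcal C'$ to $\mathcal C$, and

$$E(e_0)=E(p)^{-1}=E(e_1).$$

Since $\widehat R$ is flat, (1) stays exact after tensoring with $M$. This gives a natural quasi-isomorphism

$$e_aH(M)\longrightarrow \widehat R\otimes_RM,$$

where $R$ acts on the target through $h_a$. For $a=0$ the target is $i_*r(M)$. For $a=1$ it is naturally quasi-isomorphic to $M$, by (3). Therefore

$$E(i_*r)=E(e_0)E(H)=E(e_1)E(H)=\mathrm{id}.\qquad\blacksquare$$

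## 4. Proof of the theorem for schemes

We show by noetherian induction on the closed subset $W\subset Z$ that

$$E(i_*)\colon E_W(Z)\longrightarrow E_W(X)\quad\text{is invertible.}$$

If $W$ is empty, both dg categories are Morita equivalent to zero. Otherwise, choose a chart $V$ meeting $W$, and put $W'=W\setminus V\subsetneq W$. By (L) we have a strict morphism of short exact sequences

$$
\begin{array}{ccccc}
\operatorname{Perf}_{W'}(Z)&\longrightarrow&\operatorname{Perf}_W(Z)&\longrightarrow&\operatorname{Perf}_{W\cap V}(Z\cap V)\\
\big\downarrow{\scriptstyle i_*}&&\big\downarrow{\scriptstyle i_*}&&\big\downarrow{\scriptstyle i_*}\\
\operatorname{Perf}_{W'}(X)&\longrightarrow&\operatorname{Perf}_W(X)&\longrightarrow&\operatorname{Perf}_{W\cap V}(V).
\end{array}
\tag{4}
$$

By (C1), applying $E$ gives a morphism of distinguished triangles. The left map is invertible by induction, and the right map is invertible by the Lemma. Hence so is the middle map.

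Taking $W=Z$ shows that $E(i_*)\colon E(Z)\to E_Z(X)$ is invertible. Finally, (L) with $W=X$ and $V=U$ gives a distinguished triangle

$$E_Z(X)\longrightarrow E(X)\xrightarrow{E(j^*)}E(U)\longrightarrow\Sigma E_Z(X).$$

Replacing $E_Z(X)$ by $E(Z)$ along $E(i_*)$ gives the Gysin triangle. $\blacksquare$

## 5. Coefficients and algebraic spaces

These are the generalizations (G2) and (G1) of [TV].

### Coefficients

Let $\mathcal A$ be a dg category. Over a field, $-\otimes\mathcal A$ preserves Morita equivalences and short exact sequences [D, Proposition 1.6.3]. It also commutes with $-\otimes k[t]$. So $E(-\otimes\mathcal A)$ satisfies (C1) and (C2), and the theorem applies to it.

In particular, let $\mathcal A=\operatorname{Perf}(Y)$ for a $k$-scheme $Y$. The external product $\operatorname{Perf}(X)\otimes\operatorname{Perf}(Y)\to\operatorname{Perf}(X\times Y)$ is a Morita equivalence: it is fully faithful by the Künneth formula, and its image generates by [BV, Lemma 3.4.1]. We obtain the Gysin triangle for $Z\times Y\subset X\times Y$.

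### Algebraic spaces

Use sheaves on the small étale site. Only the choice of $V$ in §4 changes. We need three standard facts about noetherian algebraic spaces.

**(a)** The sequence (L) is exact. Indeed, restriction $D_{\mathrm{qc},W}(X)\to D_{\mathrm{qc},W\cap V}(V)$ has derived push-forward as a fully faithful right adjoint. It is therefore a Verdier quotient with kernel $D_{\mathrm{qc},W\setminus V}(X)$. These three categories are compactly generated, and their compact objects are the perfect ones [St, Tags 0AEC, 0AED]. By [N, Theorem 2.1], the sequence of compact objects is exact up to direct summands, which is (L).

**(b)** Let $f\colon V\to Y$ be étale and an isomorphism over a reduced closed subspace $T\subset Y$. Then $f^*\colon\operatorname{Perf}_T(Y)\to\operatorname{Perf}_{f^{-1}T}(V)$ is a quasi-equivalence [St, Tag 08GG].

**(c)** Every such space has a dense open subscheme, and every point has an affine étale neighbourhood with the same residue field [St, Tags 06NH, 0BBP].

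Now give the nonempty closed subset $W\subset Z$ its reduced structure, and let $w$ be a generic point of $W$. By (c), $W$ is a scheme near $w$, and there is an étale map $f\colon(V,v)\to(X,w)$ with $V$ affine and $\kappa(v)=\kappa(w)$.

The étale map $f^{-1}W\to W$ is an isomorphism on the local rings at $v$ and $w$, since these are the residue fields. It is therefore an open immersion near $v$. Shrink $V$ around $v$ so that $f^{-1}W\to W$ is an open immersion and $V$ is a chart for $f^{-1}Z\subset V$.

Put $W'=W\setminus f(V)\subsetneq W$. Then $f$ maps $V$ to $X\setminus W'$ and is an isomorphism over $W\setminus W'$. By (a) and (b), the rows of (4) remain exact when $W\cap V$ and $Z\cap V$ are replaced by $f^{-1}W$ and $f^{-1}Z$. The rest of §4 applies unchanged. $\blacksquare$
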